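\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\zhat}{\hat{\mathbf z}}
\newcommand{\rhat}{\hat{\mathbf r}}
\newcommand{\Hb}{\overline H}
\newcommand{\ut}{\tilde u}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}

\begin{document}

\title{Existence and nonexistence of stable nematic states in polyhedral cells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A nematic liquid crystal in a polyhedral cell is modelled by a unit-vector field tangent to the faces. It has been an open question whether the one-constant elastic energy attains its infimum in a given homotopy class of such fields. We show that in any cell with faces parallel to the coordinate planes, every orientation of the vertical edges is realised by a minimiser which is continuous away from the vertices. This establishes the four stable states proposed for the post-aligned bistable nematic cell, and at least $88$ stable director fields in every rectangular prism. We also exhibit infinitely many nonconformal topologies in a cube for which the infimum is not attained.
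\end{abstract}

\section{Introduction}

A bistable liquid crystal display holds an image without power, because each pixel has several stable states. In the post-aligned bistable nematic (PABN) cell \cite{kg}, these states are produced by an array of microscopic posts. Majumdar, Newton, Robbins and Zyskin \cite{pabn} proposed that the states are topologically distinct. They identified four candidate topologies and computed an equilibrium numerically in each.

In the underlying model, the nematic is a unit-vector field $n$ on a polyhedral domain $P$, tangent to the faces and continuous except at the vertices. Its one-constant elastic energy is
\[
E(n)=\int_P|\nabla n|^2\,dV .
\]
The topological explanation of bistability requires that $E$ have a minimiser in each of the relevant homotopy classes. This is not automatic. The classes are not weakly closed, and a minimising sequence can discard its topology in a thin tube along an edge.

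The homotopy classes were determined in \cite{rz,zys}. Bounds for the infimum energy in each class were obtained by Majumdar, Robbins and Zyskin \cite{lower,convex,source,ihp,nonab}. Their survey \cite{survey} lists the attainment of the infimum and the regularity of minimisers as open questions. Their computations indicate that some classes have smooth minimisers while others degenerate along the edges, and \cite{source} ends by asking what happens for nonconformal topologies. Many stable states have since been found numerically in Landau--de Gennes theory \cite{shi}. Regularity results for tangential anchoring, such as \cite{bcs}, concern smooth boundaries and impose no homotopy constraint.

Here we prove that both kinds of behaviour occur. Our main result, Theorem~\ref{thm:A}, applies to every cell whose faces are parallel to the coordinate planes, convex or not and of any proportions. If the cell has $m$ vertical edges, then each of their $2^m$ orientations is realised by a continuous minimiser. The four PABN topologies are a special case. Theorem~\ref{thm:B} gives an infinite family of nonconformal topologies which have no minimiser in a cube, each of them also having none in an explicit range of other prisms.

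In mathematical terms, we minimise the energy of $S^2$-valued maps among continuous maps in three dimensions. We use a relaxed energy in the spirit of \cite{bbc,gms}. The closest earlier results concern axially symmetric maps of a ball, for which Zhang \cite{zhang} constructed smooth solutions by barriers, and \cite{hlp,mart} studied singular minimisers of the relaxed energy. That problem is scalar, whereas ours has no continuous symmetry. In place of a barrier we add a pole along the edge in stereographic coordinates, a variation related to the bubble insertion of Brezis and Coron \cite{bc}. A sign condition turns this variation into a mean-value inequality, which keeps the tube open. The mechanism behind nonexistence is the repulsion between holomorphic and antiholomorphic bubbles, studied in two dimensions by Topping \cite{topping}.

The existence theorem is stated in Section~\ref{sec:cells}. The relaxed energy is introduced in Section~\ref{sec:relaxed}, and Section~\ref{sec:edge} shows that its minimisers are continuous. Section~\ref{sec:non} treats nonexistence, and Section~\ref{sec:disc} lists what remains open. Some pointwise estimates are proved in Appendix~\ref{sec:app}.

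\section{Edge signs and stable states}\label{sec:cells}

A \emph{cell} is a bounded connected Lipschitz domain $P$, in $\mathbb R^3$ or in the horizontally periodic space $\mathbb T^2\times\mathbb R$, bounded by finitely many polygonal faces, each normal to a coordinate axis. Near each boundary point other than finitely many vertices, $P$ is a half-space or a wedge of opening $\pi/2$ or $3\pi/2$. Edges are taken without their endpoints, and we assume that there are edges in all three directions. In the periodic case one boundary component may be a horizontal torus with normal anchoring, which we call the \emph{plate}.

A \emph{tangent field} is a map $n\in H^1(P,S^2)$ with $n=\zhat$ on the plate and $n_j=0$ on the other faces normal to the $j$-axis, $j=x,y,z$. A \emph{configuration} is a tangent field which is continuous on $\overline P$ except at the vertices. On each vertical edge a configuration equals $\pm\zhat$, and this sign is a homotopy invariant. We call a configuration \emph{stable} if it minimises $E$ in its homotopy class. Let $\Lambda$ be the lune $\{s\in S^2: s_x\ge0,\ s_y\ge0\}$.

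\begin{thm}\label{thm:A}
Let $P$ be a cell, and let $\eps$ be any assignment of signs to its vertical edges. Then $E$ attains its infimum $E_\eps$ over the configurations with vertical edge signs $\eps$. There is a minimiser $u$ with values in $\Lambda$. It is a smooth harmonic map in $P$ and up to the open faces, and every $\Lambda$-valued configuration with signs $\eps$ is homotopic to it. Moreover:
\begin{itemize}
\item[(a)] The energy $E_+$ obtained when all signs are $+$ is the least energy of any tangent field. We have $E_\eps>E_+$ unless $\eps\equiv+$, or $\eps\equiv-$ and there is no plate.
\item[(b)] If $\eps\neq\eps'$, then $|E_\eps-E_{\eps'}|$ is strictly less than $2\pi$ times the total length of the edges on which $\eps$ and $\eps'$ differ.
\end{itemize}
\end{thm}

\begin{cor}
(i) In the PABN cell with one-constant energy, for all dimensions of the post and the cell, each of the topologies $T,P_1,P_2,P_3$ of \cite{pabn} contains a stable configuration. The tilted state $T$ has strictly lower energy than the other three.

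(ii) In every rectangular prism at least $176$ homotopy classes contain a stable configuration. Up to the sign of $n$ these give $88$ director fields.
\end{cor}

\begin{proof}
The representatives of $T,P_1,P_2,P_3$ in \cite{pabn} are $\Lambda$-valued, and only $T$ has all signs $+$. This gives (i).

In a prism, any of the three axes can be taken as vertical, and the signs of the two horizontal components of $u$ can be changed independently. We obtain $8$ classes in which parallel edges are all oriented alike, and $3\cdot4\cdot14$ in which this fails for exactly one direction.
\end{proof}

Below, $A\lesssim B$ means $A\le CB$ with $C$ independent of the point, the scale and the index in a sequence, and $A\simeq B$ means $A\lesssim B\lesssim A$. We use two standard tools throughout. A harmonic tangent field extends harmonically across a face by odd reflection of its normal component and even reflection of the others. Next, by the small-energy estimate \cite{schoen}, a smooth harmonic map on a ball $B_r\subset\mathbb R^3$ for which $r^{-1}\int_{B_r}|\nabla u|^2$ is less than an absolute constant satisfies
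\begin{equation}\label{eq:epsreg}
\sup_{B_{r/2}}|\nabla u|^2\lesssim r^{-3}\int_{B_r}|\nabla u|^2 .
\end{equation}

\section{Relaxed energy}\label{sec:relaxed}

Near a vertical edge take cylindrical coordinates $(\rho,\theta,z)$, with $\theta$ measured from the face normal to the $y$-axis. Then $0<\theta<\pi/(2\lambda)$, where $\lambda=1$ at a convex edge and $\lambda=\frac13$ at a reflex edge. Put $\vartheta=\lambda\theta$ and
\[
n=(\sin\alpha\cos\beta,\ \sin\alpha\sin\beta,\ \cos\alpha).
\]
Each of $n_x,n_y$ vanishes on one of the two faces, so on almost every arc
\begin{equation}\label{eq:hardy}
\int\sin^2\alpha\,d\theta\lesssim\int|\pa_\theta n|^2\,d\theta .
\end{equation}
Thus $\rho^{-1}\sin\alpha\in L^2(dV)$. Since $|\nabla n_z|\le\sin\alpha\,|\nabla n|$, it follows that $|\nabla n_z|$ is integrable with respect to $d\rho\,d\theta\,dz$. So $n_z$ has a trace $\tau$ on $\rho=0$. This trace is independent of $\theta$, because $\rho^{-1}\pa_\theta n_z$ is integrable, and $\tau=\pm1$ almost everywhere by \eqref{eq:hardy}.

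Let $\Sigma(n)$ be the subset of the vertical edges on which $\tau\neq\eps$, and define
\[
F(n)=E(n)+2\pi\,\mathrm{length}\,\Sigma(n).
\]
On configurations with signs $\eps$ we have $F=E$. The \emph{folding} $n\mapsto(|n_x|,|n_y|,n_z)$ preserves $F$ and produces a $\Lambda$-valued field.

In local arguments at an edge we assume that $\eps=-1$ there; the other case follows on changing the sign of $n_z$. Let $n$ be $\Lambda$-valued, and put $\gamma=\beta-\vartheta$. Then $|\gamma|\le\pi/2$, and $\gamma=0$ on both faces wherever $\sin\alpha\ne0$. Define
\begin{gather*}
\xi_1=\pa_\rho\alpha+\rho^{-1}\sin\alpha\,\pa_\theta\beta,\qquad
\xi_2=\sin\alpha\,\pa_\rho\beta-\rho^{-1}\pa_\theta\alpha,\\
Q=\xi_1^2+\xi_2^2+|\pa_zn|^2 .
\end{gather*}
Then $Q=|\nabla n|^2+2J$, where $J$ is the Jacobian of $n$ on a horizontal slice, and
\begin{equation}\label{eq:jac}
\rho J=-\lambda\pa_\rho n_z-\pa_\theta(\gamma\,\pa_\rho n_z)+\pa_\rho(\gamma\,\pa_\theta n_z).
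\end{equation}
Let $\zeta(\rho,z)$ be a cutoff supported near the edge and independent of $\rho$ for small $\rho$. Integration by parts gives
\begin{multline}\label{eq:bog}
\int\zeta|\nabla n|^2dV+2\pi\int_{\Sigma(n)}\zeta\,dz\\
=\int\zeta\,Q\,dV-2\int\pa_\rho\zeta\,\big(\lambda(1+n_z)-\gamma\,\pa_\theta n_z\big)\,d\rho\,d\theta\,dz .
\end{multline}
The boundary term from $\gamma\,\pa_\theta n_z$ vanishes along a sequence $\rho\to0$. The form $\gamma\,dn_z$ has Lipschitz coefficients on $\Lambda$, including at the poles, so the calculation extends to $H^1$ fields by approximation on two-dimensional slices.

\begin{prop}\label{prop:min}
$F$ attains its minimum over all tangent fields at a $\Lambda$-valued field. Any such minimiser $u$ is continuous away from the vertices and vertical edges, and is a smooth harmonic map in $P$ and up to the open faces. Away from the vertices and the plate, $u_x>0$ off the closed faces normal to the $x$-axis, and likewise for $u_y$.
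\end{prop}

\begin{proof}
Let $d_j$ be the distance to the faces on which $n_j$ must vanish. Then $d/|d|$ is a tangent field, since its gradient is bounded by a multiple of the inverse distance to the vertices. So $\inf F<\infty$, and by folding we may take a $\Lambda$-valued minimising sequence.

The integrand $(1-\zeta)|\nabla n|^2+\zeta Q$, for $0\le\zeta\le1$, is a nonnegative quadratic form in $\nabla n$ with coefficients continuous in $n$. The last term of \eqref{eq:bog} is weakly continuous. Hence $E+2\pi\int_\Sigma\zeta$ is weakly lower semicontinuous, and so is its supremum $F$ over cutoffs along all the vertical edges. A minimiser $u$ therefore exists.

Away from the vertical edges $u$ is locally $E$-minimising. In particular it is smooth near the plate \cite{su1}. Elsewhere it satisfies
\begin{equation}\label{eq:EL}
-\Delta u_j=|\nabla u|^2u_j,
\end{equation}
with Dirichlet conditions on the faces normal to the $j$-axis and Neumann conditions on the others.

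Now $u_x\not\equiv0$, by the analogue of \eqref{eq:hardy} at an edge parallel to the $x$-axis. Since $u_x$ is a nonnegative supersolution, the weak Harnack inequality bounds it below locally, away from its Dirichlet faces. (At a horizontal edge, straighten the wedge to a right angle and reflect.) Where $u_x$ is bounded below, \eqref{eq:EL} gives
\[
\mathrm{div}\big(u_x^2\,\nabla(u_j/u_x)\big)=0,\qquad j=y,z,
\]
so $u$ is H\"older continuous by De Giorgi's theorem \cite{gt}. The same argument applies with $u_y$ in place of $u_x$, and the two cases cover all the points in question. Continuous weakly harmonic maps are smooth.
\end{proof}

Let $\nu$ be the measure $|\nabla u|^2dV+2\pi\,dz|_{\Sigma(u)}$. Let $R$ be the distance from a point of a vertical edge, and $B_r=\{R<r\}$. Radial deformations about this point preserve the faces and the edge, and the length term scales as the energy does. The usual calculation therefore gives, for small $r_1<r_2$,
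\begin{equation}\label{eq:mono}
\frac{\nu(B_{r_2})}{r_2}-\frac{\nu(B_{r_1})}{r_1}=2\int_{B_{r_2}\setminus B_{r_1}}\frac{|\pa_Ru|^2}{R}\,dV .
\end{equation}

\section{Continuity at the vertical edges}\label{sec:edge}

Let $u$ be as in Proposition~\ref{prop:min}. Take the origin on a vertical edge with $\eps=-1$. We must show that $\alpha\to\pi$ at the origin.

A bar denotes an average over $\theta$. Define
\[
H=\alpha-\sin\alpha\cos\alpha+(1+\cos\alpha)\sin\alpha\cos\gamma,\qquad
N=\overline{\sin\alpha\cos\gamma},
\]
and $d\mu=\rho^{1-\lambda}d\rho\,dz$. Since $\sin\alpha\cos\gamma=n_x\cos\vartheta+n_y\sin\vartheta$, the quantity $H$ is a Lipschitz function of $(n,\theta)$. It equals $0$ at $n=\zhat$ and $\pi$ at $n=-\zhat$.

By a \emph{blow-up} we mean a limit, smooth off the edge, of a sequence $u(r_k\,\cdot)$ with $r_k\to0$. The following estimates are proved in Appendix~\ref{sec:app}.

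\begin{lem}\label{lem:point}
Near the origin $|\nabla u|\lesssim1/\rho$, so every sequence $r_k\to0$ has a subsequence which yields a blow-up. Let $v$ be $u$ or a blow-up. Then the values of $N$ at points within distance $\rho/2$ of $(\rho,z)$ are comparable, and
\begin{gather}
\sin\alpha+\rho|\nabla v|\lesssim N,\qquad \sin^3\alpha\lesssim N^3\cos\gamma,\qquad N\le\Hb\simeq\max_\theta\alpha,\label{eq:p1}\\
\overline{|\nabla v|^2\sin\alpha\cos\gamma}\gtrsim N^3/\rho^2 .\label{eq:p2}
\end{gather}
\end{lem}

The next inequality is the main step. Without its right side, it would say that $R^\lambda$ times a weighted spherical mean of $H$ is nonincreasing in $R$.

\begin{lem}\label{lem:pole}
Let $g\ge0$ be smooth, nonincreasing, constant near $0$ and of small support. Then
\begin{equation}\label{eq:key}
\int\Hb\;R^{2\lambda-2}\big(R^{2-2\lambda}g'(R)\big)'\,d\mu\le
C\int\Big(\frac{|g'|}{R}+\frac{g'^2}{g}\Big)\Hb^3\,d\mu,
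\end{equation}
with $C$ independent of $g$. The same holds for blow-ups, about any point of the edge.
\end{lem}

\begin{proof}
Let $f=(u_x+iu_y)/(1+u_z)$. Off the edge, $f$ is finite and lies in the closed first quadrant. Put
\[
W(f)=4(1+|f|^2)^{-2},\qquad \Dcal f=(\pa_\rho f-i\rho^{-1}\pa_\theta f,\ \pa_zf),
\]
so that $Q=W(f)|\Dcal f|^2$. The function $\psi=\rho^{-\lambda}e^{i\vartheta}$ satisfies $\Dcal\psi=0$. It lies in the first quadrant, and is real on one face and imaginary on the other. With $\phi=g(R)$ and $\delta>0$, let $u_\delta$ be the field corresponding to
\[
f_\delta=f+\delta\phi\psi .
\]
Because $f$ and $\psi$ lie in the same quadrant,
\begin{equation}\label{eq:sign}
|f_\delta|^2\ge|f|^2+t^2,\qquad t=\delta\phi\rho^{-\lambda}.
\end{equation}

Since $|\nabla\phi|^2\lesssim\phi$, we have $\delta^2W(f_\delta)|\psi\nabla\phi|^2\lesssim\delta\rho^{-\lambda}$. Also $\delta^2W(f_\delta)|\phi\nabla\psi|^2\lesssim t^2(1+t^2)^{-2}\rho^{-2}$, which has bounded integral over each slice because $-\rho\,\pa_\rho t\ge\lambda t$. Hence the $u_\delta$ are $\Lambda$-valued tangent fields of bounded energy, and
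\begin{equation}\label{eq:conv}
W(f_\delta)^{1/2}\Dcal f_\delta\to W(f)^{1/2}\Dcal f\quad\text{in }L^2\text{ as }\delta\to0 .
\end{equation}

By \eqref{eq:bog} and minimality, $\int\big(Q(u_\delta)-Q(u)\big)dV\ge0$. We also have $|\Dcal f_\delta|^2\le|\Dcal f|^2+2\delta\langle\Dcal f_\delta,\psi\nabla\phi\rangle$, where $\nabla\phi=(\pa_\rho\phi,\pa_z\phi)$ and the inner product is real. Therefore
\begin{equation}\label{eq:var}
\int\rho^{-\lambda}\big(\pa_\rho\phi\,S_\rho+\pa_z\phi\,S_z\big)(u_\delta)\,dV\ge\int\frac{W(f)-W(f_\delta)}{2\delta}\,|\Dcal f|^2\,dV,
\end{equation}
where
\begin{align*}
S_\rho&=(1+\cos\alpha)(\xi_1\cos\gamma-\xi_2\sin\gamma),\\
S_z&=(1+\cos\alpha)(\cos\gamma\,\pa_z\alpha-\sin\alpha\sin\gamma\,\pa_z\beta).
\end{align*}
By \eqref{eq:sign} the integrand on the right of \eqref{eq:var} is nonnegative. It converges to $\rho^{-\lambda}\phi\sin\alpha\cos\gamma\,Q$, so Fatou's lemma applies.

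The function $H$ was chosen so that
\[
dH=(1+\cos\alpha)(\cos\gamma\,d\alpha-\sin\alpha\sin\gamma\,d\gamma)+2(1-\cos\gamma)\sin^2\alpha\,d\alpha .
\]
Together with $\pa_\theta\beta=\lambda+\pa_\theta\gamma$, this gives
\begin{align}
S_z&=\pa_zH-2(1-\cos\gamma)\sin^2\alpha\,\pa_z\alpha,\label{eq:Sz}\\
S_\rho&=\pa_\rho H+\frac{\lambda H}{\rho}+\frac1\rho\,\pa_\theta\big((1+\cos\alpha)\sin\alpha\sin\gamma\big)+\mathcal R,\label{eq:Sr}\\
\mathcal R&=2\sin^2\alpha\Big(\frac{\sin\gamma}{\rho}\,\pa_\theta\alpha-(1-\cos\gamma)\pa_\rho\alpha\Big)-\frac\lambda\rho(\alpha-\sin\alpha\cos\alpha).\nonumber
\end{align}
Insert \eqref{eq:Sz} in \eqref{eq:var}, integrate the term $\pa_zH$ by parts, and let $\delta\to0$. The terms on the left converge by \eqref{eq:conv}, since $\rho^{-\lambda}\pa_\rho\phi$ is bounded and $\rho^{-1}\sin^2\alpha_\delta$ converges weakly in $L^2$ by \eqref{eq:hardy}. As $Q\ge(\pa_z\alpha)^2$, we obtain
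\begin{multline*}
\int\rho^{-\lambda}\big(\pa_\rho\phi\,S_\rho-H\pa_z^2\phi\big)dV\\
\ge\int\rho^{-\lambda}\Big(\phi\sin\alpha\cos\gamma\,(\pa_z\alpha)^2-2|\pa_z\phi|\sin^2\alpha\,|\pa_z\alpha|\Big)dV .
\end{multline*}
By completing the square and using \eqref{eq:p1}, the last bracket is at least $-C\Hb^3(\pa_z\phi)^2/\phi$.

Finally insert \eqref{eq:Sr}. The $\theta$-derivative integrates to zero, and $|\mathcal R|\lesssim\Hb^3/\rho$ by \eqref{eq:p1}. An integration by parts in $\rho$ gives
\[
\int\Hb\Big(\pa_\rho^2\phi+\frac{1-2\lambda}{\rho}\pa_\rho\phi+\pa_z^2\phi\Big)d\mu\le C\int\Big(\frac{|\pa_\rho\phi|}{\rho}+\frac{(\pa_z\phi)^2}{\phi}\Big)\Hb^3d\mu,
\]
which implies \eqref{eq:key}. The inequality is scale invariant and holds about every point of the edge near the origin, so it passes to blow-ups by bounded convergence.
\end{proof}

\begin{lem}\label{lem:nondeg}
Let $v$ be $u$ or a nonconstant blow-up. About any point of the edge, the mean $M(r)=r^{\lambda-3}\int_{B_r}\Hb\,d\mu$ does not tend to $0$ as $r\to0$.
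\end{lem}

\begin{proof}
Suppose that $M(r)\to0$. We have $N>0$, and Lemma~\ref{lem:point} gives $M(r)\gtrsim r^{a}$ for some $a$. So $M^*(r)=\sup_{s\le r}M(s)$ satisfies $M^*(8r)\lesssim M^*(r)$ along a sequence $r\to0$. Passing to radii at which these suprema are nearly attained, we find $r_k\to0$ such that $M(r)\lesssim M(r_k)$ for all $r\le8r_k$. Rescale so that $r_k=1$, and suppress the index $k$. We claim that
\begin{equation}\label{eq:cubic}
\int_{B_2}\Hb^3d\mu=o\big(M(1)\big)\quad\text{as }k\to\infty .
\end{equation}

Let $\chi(R)$ be a cutoff equal to $1$ on $B_4$ and supported in $B_6$. Put $\kappa=\chi$ if $\lambda=\frac13$, and $\kappa=\chi\log(8/\rho)$ if $\lambda=1$. Multiply \eqref{eq:EL} for $j=x$ and $j=y$ by $\kappa\rho^\lambda\cos\vartheta$ and $\kappa\rho^\lambda\sin\vartheta$ respectively, add, and integrate by parts. The gradient bound ensures that the edge contributes nothing. By \eqref{eq:p2},
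\[
\int\kappa\,N^3\rho^{\lambda-1}d\rho\,dz\lesssim\int N\Big|\pa_\rho^2\kappa+\frac{1+2\lambda}{\rho}\pa_\rho\kappa+\pa_z^2\kappa\Big|\rho^{1+\lambda}d\rho\,dz\lesssim M(8).
\]
For both values of $\lambda$ and small $\delta$, it follows that
\begin{equation}\label{eq:N3}
\int_{B_4\cap\{\rho<\delta\}}N^3d\mu\lesssim\frac{M(1)}{\log(1/\delta)} .
\end{equation}

On $B_4\cap\{\rho\ge\delta/2\}$ we have $\Hb\to0$ uniformly, by the gradient bound. So this region contributes $o(M(1))$ to \eqref{eq:cubic}. For each $|z|<2$, let $\rho_1$ be the largest radius up to $\delta$ at which $\max_\theta\alpha\ge\pi/2$, or $0$ if there is none. For large $k$ we have $\rho_1<\delta/2$. By \eqref{eq:p1}, $\Hb\lesssim N$ on $(\rho_1,\delta)$ and $N\gtrsim1$ on $(\rho_1/2,\rho_1)$. Hence
\[
\int_0^\delta\Hb^3\rho^{1-\lambda}d\rho\lesssim\int_0^\delta N^3\rho^{1-\lambda}d\rho .
\]
As $\delta$ is arbitrary, \eqref{eq:N3} gives \eqref{eq:cubic}.

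Push the measures $\Hb\,d\mu/M(1)$ forward by $R$, and let $\sigma$ be a weak limit. Then $\sigma([0,1])\ge1$ and $\sigma([0,r))\lesssim r^{3-\lambda}$. In \eqref{eq:key} take $g'=-R^{2\lambda-2}\eta$, where $0\le\eta\in C_c^\infty(0,2)$. By \eqref{eq:cubic}, $\int\eta'R^{2\lambda-2}d\sigma\ge0$. Thus $R^{2\lambda-2}\sigma$ is given on $(0,2)$ by a nonincreasing function, which is not zero. Hence $\sigma([0,r))\gtrsim r^{3-2\lambda}$ for small $r$, contradicting the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
\emph{Every blow-up equals $-\zhat$.} By \eqref{eq:mono}, a blow-up $v$ is homogeneous of degree zero and has locally finite energy. In Mercator coordinates it is a finite-energy harmonic map on the strip $\mathbb R\times(0,\pi/(2\lambda))$. Its Hopf differential is holomorphic, integrable and real on both sides of the strip, so it vanishes by reflection. Thus $v$ is holomorphic or antiholomorphic.

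At each end of the strip the oscillation of $v$ on unit squares tends to zero, so the face conditions force $v$ to tend to $\zhat$ or $-\zhat$. If $v$ is not constant, its signed area is nonzero, and by \eqref{eq:jac} the two limits differ. Then $v\to\zhat$ along one half of the edge, contrary to Lemma~\ref{lem:nondeg}.

So every blow-up is $\zhat$ or $-\zhat$. Since $M(r)$ is continuous, only one of these occurs, and Lemma~\ref{lem:nondeg} applied to $u$ excludes $\zhat$.

\emph{No energy concentrates.} Fix a small $\delta$ and rescale $u$ by a factor $r\to0$. The rescaled measures $\nu$ are locally bounded. The fields converge smoothly to $-\zhat$ off the edge, so at cost $o(1)$ we can make them equal to $-\zhat$ on $\{\rho=\delta,\ |z|\le2\}$. Choose heights $z_\pm$, with $1<\pm z_\pm<2$, whose slices have bounded energy.

In the tube $\{\rho<\delta,\ z_-<z<z_+\}$ replace the field by $-\zhat$, except in two cones of height $\delta$ based on the end slices. In these cones take it constant along rays from the apex, which lies on the edge. The new field has energy $O(\delta)$ in the tube, and its set $\Sigma$ has length at most $2\delta$ there. By minimality $\nu(B_1)\lesssim\delta+o(1)$. In the original variables, $\nu(B_r)/r\to0$.

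\emph{Conclusion.} By \eqref{eq:hardy} and Lemma~\ref{lem:point}, $N(\rho,z)^2\lesssim\rho^{-1}\nu(B_{2\rho}(z))$, where the ball is centred on the edge at height $z$. By \eqref{eq:mono} this is $\lesssim r^{-1}\nu(B_{2r})$ whenever $2\rho\le r$ and $|z|\le r$. So $\sin\alpha\to0$ at the origin, and by connectedness $u\to-\zhat$ there.

Thus $u$ is a configuration with signs $\eps$. For any other such configuration $n$ we have $E(u)=F(u)\le F(n)=E(n)$. If $n$ is $\Lambda$-valued, then $(1-t)u+tn$ never vanishes, because $u=n$ wherever $u_x=u_y=0$. Normalising it gives a homotopy.

For (a), replacing all three components of a tangent field by their absolute values preserves $E$ and makes $\tau\equiv1$. So $E_+$ is the least energy. If $E_\eps=E_+$, then $(u_x,u_y,|u_z|)$ is a minimiser for $\eps\equiv+$, and \eqref{eq:EL} gives $|u_z|>0$ in $P$. Hence $u_z$ has one sign.

For (b), the minimiser for $\eps'$ cannot minimise the functional $F$ associated with $\eps$, since all $\Lambda$-valued minimisers of that functional have signs $\eps$.
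\end{proof}

\section{Nonconformal topologies without minimisers}\label{sec:non}

Let $P$ be the prism $0<r_j<L_j$, with $L_x\ge L_y\ge L_z$ and diagonal $L$. We use the conventions of \cite{source}. A homotopy class is determined by the edge signs, kink numbers and trapped areas at the vertices \cite{rz}. A reflection-symmetric class is determined by their values $(e,k,\Omega)$ at the origin.

For an integer $p\ge0$, let $\Tcal_p$ be the reflection-symmetric class
\[
e=(1,1,-1),\qquad k=(-1,-1,-p),\qquad \Omega=(4p+1)\pi/2 .
\]
The wrapping number $w_\sigma$ is the degree with which a surface separating the origin from the other vertices covers the octant $\sigma$ of $S^2$. By the formula in \cite[Section 2]{source},
\begin{gather*}
w_{+++}=-1,\qquad w_{--+}=1,\qquad w_{+-+}=w_{-++}=0,\\
w_{---}=p+1,\qquad w_{++-}=w_{+--}=w_{-+-}=p .
\end{gather*}
Both signs occur, so $\Tcal_p$ is nonconformal, and $\sum_\sigma|w_\sigma|=4p+3$.

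\begin{thm}\label{thm:B}
If $L+4p(L_y-L_z)<3L_z$, then $E$ does not attain its infimum in $\Tcal_p$. In particular, none of the classes $\Tcal_p$ has a minimiser in a cube.
\end{thm}

Suppose that $u$ is a minimiser. By reflection it is smooth away from the vertices, including at the edges. We first show that near a vertex it has a thin tube along the $z$-edge, in which it covers the lune $-\Lambda$. We then show that the tube must close up.

\begin{lem}\label{lem:vertex}
After a reflection of $u$ in midplanes of $P$, there are $r_k\to0$ such that the fields $u_k=u(r_k\,\cdot)$ have locally bounded energy and converge to $\rhat$, smoothly off the $z$-edge, in a conical neighbourhood of that edge. For large $k$, a small cross-section of the edge covers $-\Lambda$ with degree one, and the other three coordinate lunes with vertices $\pm\zhat$ with degree zero, outside a small neighbourhood of $\zhat$.
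\end{lem}

\begin{proof}
Let $T$ be the positive octant of $S^2$. To the identity map of $T$, attach a concentrated anticonformal bubble covering $-\Lambda$ at the corner $\zhat$. On the side $z=0$, near the $y$-axis, attach $p$ concentrated anticonformal bubbles covering the lower hemisphere. Extend this map along rays to the eighth of the prism at the origin, and then by reflection. The result lies in $\Tcal_p$. The three parts have two-dimensional energies approaching $\pi$, $2\pi$ and $4\pi p$, so
\[
E(u)\le4\pi L+8\pi L_z+16\pi pL_y<4\pi L_z(4p+5).
\]
The eight balls of radius $L_z/2$ about the vertices are disjoint. By the monotonicity formula, at some vertex, which we take to be the origin,
\begin{equation}\label{eq:density}
\Theta=\lim_{r\to0}r^{-1}E(u;B_r)<\pi\Big(\sum_\sigma|w_\sigma|+2\Big).
\end{equation}

Extend $u$ by reflection to a punctured ball. By \cite{lin}, a sequence of rescalings converges, smoothly outside finitely many rays, to a homogeneous harmonic map $u_0$. Its restriction to $S^2$ is smooth \cite{sacks}, and hence holomorphic or antiholomorphic. Let $b_\sigma$ be the wrapping numbers of $u_0|_T$; the nonzero ones have a common sign.

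Let $U_i$ be small discs in $T$ about the exceptional directions. After a small correction of $u_k$ near $\pa U_i$, the difference of $u_k|_{U_i}$ and $u_0|_{U_i}$ is a chain whose boundary lies in the coordinate great circles which meet $U_i$. Its multiplicities $d^i_\sigma$ therefore agree on octants which are not separated by those circles. Along a subsequence they are independent of $k$ and of the radius of the sphere on which $u_k$ is evaluated.

Each covering of an octant costs energy at least $\pi$. On shrinking the discs we get
\[
w_\sigma=b_\sigma+\sum_id^i_\sigma,\qquad \Theta\ge\pi\sum_\sigma\Big(|b_\sigma|+\sum_i|d^i_\sigma|\Big).
\]
By \eqref{eq:density} there is no cancellation in the first equation.

Each $d^i_{+++}$ equals the multiplicity on some adjacent octant, where $w_\sigma\ge0$. So $d^i_{+++}=0$ and $b_{+++}=-1$, and all other $b_\sigma$ vanish. Thus $u_0$ is a conformal bijection of $T$ preserving each side, that is, $u_0=\rhat$.

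Next, $d^i_{--+}=1$ for exactly one $i$. Since $d^i_{+-+}=d^i_{-++}=0$, both vertical great circles meet $U_i$, so this exceptional direction is $\zhat$. The multiplicities there are constant on the four lunes, and are as stated.
\end{proof}

Move the origin to the point $(0,0,1)$, and let $C_\ell=\{\rho<\ell,\ |z|<\ell,\ x,y>0\}$, where $\ell$ is small. We write $u$ for $u_k$, with $k$ large. Let $\Acal=\Lambda\cap\{\alpha\le\pi/6\}$.

We use two Lipschitz maps of $S^2$, both of which preserve the conditions $n_x=0$ and $n_y=0$. The map $\Phi$ first replaces $\alpha$ by $\max(0,\min(\alpha,\pi/3-\alpha))$. It then replaces $n_x$ and $n_y$ by their positive parts, adjusting $n_z>0$. It is a $1$-Lipschitz retraction onto $\Acal$, equal to $\zhat$ on $-\Lambda$. Outside the closed positive octant, $\Phi_x=0$ or $\Phi_y=0$.

The map $\Psi(n)$ is the unit vector in the direction of
\[
\big(-n_x^--n_x^+n_z^-,\ \ -n_y^--n_y^+n_z^-,\ \ n_z+n_x^++n_y^+\big),
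\]
where $a^\pm=\max(\pm a,0)$. It is a retraction onto $-\Lambda$, equal to $\zhat$ on the positive octant.

Put $\ut=\Phi(u)$. Let $h=h_\ell$ minimise the energy among $\Acal$-valued tangent fields on $C_\ell$ which equal $\ut$ on its wall $\rho=\ell$ and its two ends. Since $\Phi$ is a $1$-Lipschitz retraction, $h$ is harmonic. It is smooth inside $C_\ell$ and up to the faces and the edge, as in Proposition~\ref{prop:min}. The positive function $h_z-\frac12$ satisfies $-\Delta(h_z-\frac12)\ge2|\nabla h|^2(h_z-\frac12)$. Hence
\begin{equation}\label{eq:convex}
E(\ut)-E(h)=\int_{C_\ell}\big(|\nabla(\ut-h)|^2-|\nabla h|^2|\ut-h|^2\big)\ge\tfrac12\int_{C_\ell}|\nabla(\ut-h)|^2 .
\end{equation}

Define
\[
\Gcal(\ell)=E(u;C_\ell)-4\pi\ell-E(h_\ell;C_\ell).
\]
This is the energy saved by collapsing the tube to a line of energy $2\pi$ per unit length. Let $\Pi=\mathrm{diag}(1,1,0)$, the gradient of $\rhat$ at the new origin. For a small constant $\eta$, consider the following statements.
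\begin{itemize}
\item[(H1)] $u\in\Acal$ on $C_\ell\cap\{\rho\ge\ell/8\}$, and the slices of $C_\ell$ have the degrees given in Lemma~\ref{lem:vertex}.
\item[(H2)] $\Gcal(\ell)\le\eta\ell^6$.
\item[(H3)] $|\nabla h_\ell-\Pi|\le\frac14$ on $C_{\ell/2}$.
\end{itemize}
Let $Z$ be the set where $u$ lies in the interior of $-\Lambda$. Under (H1), each slice of $Z$ carries horizontal energy at least $2\pi$. As $\ut$ is constant on $Z$,
\[
G_0(z)=\int_{\rm slice}\big(|\nabla u|^2-|\nabla\ut|^2\big)-2\pi\ge0 .
\]
We have $\Gcal(\ell)=\int G_0\,dz+E(\ut)-E(h)$. By \eqref{eq:convex}, the function
\[
G(z)=G_0(z)+\int_{\rm slice}|\nabla(\ut-h)|^2
\]
satisfies $\int G\,dz\le2\Gcal(\ell)$. Finally, let $\Bcal$ be the set where $u$ is outside the closed positive octant.

\begin{lem}\label{lem:slice}
Assume (H1) and (H3). On almost every slice with $|z|<\ell/2$, the area of $\Bcal$ is $\lesssim G$, and for $0<r<R\le\ell/2$,
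\begin{align}
\int_{\rho<R}|\nabla u|^2&\le2\pi+C(R^2+G),\label{eq:s1}\\
\int_{r<\rho<R}|\nabla u|^2&\lesssim R^2+G+\min(1,G^2/r^2).\label{eq:s2}
\end{align}
\end{lem}

\begin{proof}
Almost everywhere on $\Bcal$, either $\nabla\ut_x=0$ or $\nabla\ut_y=0$. By (H3), $1+|\nabla\ut|^2\lesssim|\nabla(\ut-h)|^2$ there. This bounds the area of $\Bcal$.

By the definition of $G_0$, the slice of $Z$ carries energy at most $2\pi+G$, of which at most $G$ comes from $\pa_zu$. Off $Z$, the integral of $|\nabla u|^2-|\nabla\ut|^2$ is at most $G$. So the energy in $\Bcal\setminus Z$ is $\lesssim G$, and that in $\{\rho<R\}\setminus Z$ is $\lesssim R^2+G$. This proves \eqref{eq:s1}, and also \eqref{eq:s2} unless $G$ is small.

Extend $\omega=\Psi(u)$ from the slice to the plane, by the constant $\zhat$ and by reflection. It has degree $\pm1$ and energy at most $8\pi+CG$. We apply the rigidity theorem of Bernand-Mantel, Muratov and Simon \cite{bms}: a finite-energy map $\omega:\mathbb R^2\to S^2$ of degree $\pm1$ satisfies
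\[
\int|\nabla(\omega-\varphi)|^2\lesssim\int|\nabla\omega|^2-8\pi
\]
for some conformal or anticonformal map $\varphi$ of the same degree. Here $|\nabla\varphi|^2=8s^2(s^2+|w-a|^2)^{-2}$ for some scale $s$ and centre $a$.

Now $\nabla\omega$ vanishes outside a set of area $\lesssim G$. So $s^2/(s^2+CG)\lesssim G$, which gives $s\lesssim G$. Since $|\nabla\omega|^2$ is even, $|a|\lesssim s$. Hence the energy of $\omega$ in $\{\rho>r\}$ is $\lesssim G+\min(1,G^2/r^2)$. As $\omega=u$ on $Z$, \eqref{eq:s2} follows.
\end{proof}

\begin{lem}\label{lem:shell}
There is a constant $K$ with the following property. Assume (H1) and (H3), and let $|z_0|\le\ell/4$. Suppose that
\[
Kg^{2/5}\le r\le\ell/8,\qquad\int_{|z-z_0|<2r}G\,dz\le gr .
\]
Then $u\in\Acal$ and $|\nabla u|\lesssim1$ on the shell $S=\{r/2\le\rho\le r,\ |z-z_0|\le r\}$.
\end{lem}

\begin{proof}
Let $S'\subset S''$ be successive fixed enlargements of $S$ in $\{r/8<\rho<2r,\ |z-z_0|<2r\}$. By \eqref{eq:s2} and the inequality $\min(1,G^2/r^2)\le G/r$, the energy in $S''$ is $\lesssim r^3+g$, which is small compared with $r$. By \eqref{eq:epsreg}, $|\nabla u|^2\lesssim1+g/r^3$ on $S'$.

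So $u$ has small oscillation on $S'$, and by the face conditions it is close to a pole. This pole is $\zhat$, because $\Bcal\cap S'$ has volume $\lesssim gr\ll r^3$. Hence $u=\ut$ on $S'\setminus\Bcal$, and
\[
r^{-3}\int_{S'}|\nabla(u-h)|^2\lesssim\frac g{r^2}\Big(1+\frac g{r^3}\Big)\lesssim K^{-5/2}.
\]
The difference $d=u-h$ satisfies $|\Delta d|\lesssim r^{-1}|\nabla d|+|d|$ on $S'$. It also satisfies a Poincar\'e inequality, by the face conditions and the bound $|d_z|\lesssim|d_x|+|d_y|$. Thus $\nabla d$ is uniformly small on $S$ when $K$ is large.

By (H3), $h_x\ge x/2$ and $h_y\ge y/2$. Integrating $\nabla d$ along arcs from the faces gives $u_x,u_y\ge0$ on $S$.
\end{proof}

Choose heights with $\ell/8<\pm z_\pm<\ell/4$ and a radius $R<\ell/16$. Let $\Gamma_\pm$ be the part of $\{\rho<R\}$ between the heights $z_\pm$ and $z_\pm\mp R$. On the outer end $z=z_\pm$ of $\Gamma_\pm$ prescribe $u$, and on its wall and inner end prescribe $\ut$. Let $v_\pm$ be the extension of these values which is constant along rays from the midpoint of the edge of $\Gamma_\pm$.

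\begin{lem}\label{lem:surgery}
Assume (H1) for $\ell$ and for $\ell'=\ell/16$. Suppose that $u\in\Acal$ on the walls of $\Gamma_\pm$ and on the annuli $\{R\le\rho\le\ell,\ z=z_\pm\}$. Then
\begin{equation}\label{eq:surgery}
\Gcal(\ell')\le\sum_\pm\big(E(v_\pm)-\pi R\big).
\end{equation}
\end{lem}

\begin{proof}
In the part of $C_\ell$ between $z_-$ and $z_+$, replace $u$ by $v_\pm$ in $\Gamma_\pm$, by $h_{\ell'}$ in $C_{\ell'}$, and by $\ut$ elsewhere. Since $\Acal$ is convex, $h_{\ell'}$ may be approximated by Lipschitz fields with the same boundary conditions. The new field is then continuous except at the two midpoints, and equals $\zhat$ on the segment between them.

Along this segment insert a thin tube, tapered conically at its ends, whose slices cover $-\Lambda$ once and take the value $-\zhat$ on the edge. Its energy can be made arbitrarily close to $2\pi(z_+-z_--R)$.

On a small quarter-sphere about either midpoint, the field now equals $-\zhat$ at both corners and has degree zero over all four lunes. The degrees on either side of a great circle differ by the winding number of the corresponding side of the quarter-sphere. So both sides can be contracted in their great circles, leaving a map of $S^2$ of degree zero. The two singularities can therefore be removed in small balls at arbitrarily small cost.

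The result is a configuration which agrees with $u$ near the vertices, so it lies in the same class. Before the replacement, the energy between $z_-$ and $z_+$ was that of $\ut$, plus $2\pi(z_+-z_-)$, plus $\int_{z_-}^{z_+}G_0\,dz$. Minimality gives
\[
\int_{z_-}^{z_+}G_0\,dz+E(\ut;C_{\ell'})-E(h_{\ell'};C_{\ell'})\le E(v_+)+E(v_-)-2\pi R .
\]
The left side is at least $\Gcal(\ell')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
\emph{Initial scale.} Fix a small $\ell_0$, and let $\ell_1=\ell_0/16$. For any fixed small $R$, Lemma~\ref{lem:vertex} shows that the hypotheses of Lemma~\ref{lem:surgery} hold at $\ell=\ell_0$ for large $k$. We can choose $z_\pm$ so that the ends of $\Gamma_\pm$ have energy bounded independently of $k$ and $R$. Then $E(v_\pm)\lesssim R$, so $\Gcal(\ell_1)\to0$ as $k\to\infty$.

By \eqref{eq:convex} and interior estimates, $h_{\ell_1}\to\rhat$ in $C^1(C_{\ell_1/2})$. We can therefore fix $k$ so that (H1)--(H3) hold for $\ell_1$, with $\frac18$ in place of $\frac14$.

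\emph{Induction.} Assume (H1)--(H3) for $\ell$, and let $\ell'=\ell/16$. Lemma~\ref{lem:shell}, applied with $r\simeq\ell$, gives (H1) for $\ell'$.

By the weak-type maximal inequality we can choose $z_\pm$ so that, with $g=C\eta\ell^5$,
\[
G(z_\pm)\le g,\qquad\int_{|z-z_\pm|<2r}G\,dz\le gr\quad\text{for all }r\le\ell/8 .
\]
Then choose $R$ between $Kg^{2/5}$ and $2Kg^{2/5}$ so that $G(z_\pm\mp R)\lesssim g$. Lemma~\ref{lem:shell}, applied for all $r\in[R,\ell/8]$, verifies the remaining hypotheses of Lemma~\ref{lem:surgery}.

The cone over the outer end of $\Gamma_\pm$ has energy at most
\[
\frac R2\int_{\rho<R}|\nabla u|^2+\frac2R\int_{\rho<R}\rho^2|\nabla u|^2\le\pi R+C\Big(R^3+Rg+\frac{g^2}R\log\frac1g\Big),
\]
where the integrals are over the slice $z=z_\pm$, and we have used \eqref{eq:s1} and \eqref{eq:s2}. The cones over the wall and the inner end have energy $\lesssim R^3+Rg$. Thus \eqref{eq:surgery} gives
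\[
\Gcal(\ell')\lesssim g^{6/5}\lesssim\eta^{6/5}\ell^6 .
\]
For small $\eta$ this is (H2) for $\ell'$.

By \eqref{eq:convex} at both scales, $\int_{C_{\ell'}}|\nabla(h_{\ell'}-h_\ell)|^2\lesssim\eta\ell^6$. The Poincar\'e inequality for $\ut-h_\ell$ and $\ut-h_{\ell'}$ gives the corresponding $L^2$ bound. Interior estimates for the difference of the two harmonic maps then give $|\nabla h_{\ell'}-\nabla h_\ell|\lesssim\eta^{1/2}\ell^{3/2}$ on $C_{\ell'/2}$. The sum of these errors over all steps is less than $\frac18$, so (H3) persists.

Hence (H1) holds for every $\ell=16^{-j}\ell_1$, and $u$ takes values in $\Acal$ arbitrarily close to the centre of the cylinders. But $u$ is continuous there and equals $-\zhat$. This is a contradiction.
\end{proof}

\section{Discussion}\label{sec:disc}

The two theorems reflect the sign of a single interaction. Near a convex edge, a thin tube has the stereographic form $f\approx cw+s/\bar w$, where $w=x+iy$ and $c>0$. If $s>0$, the tube covers the same lune as the surrounding field, and it lowers the energy by opening. This is why the classes of Theorem~\ref{thm:A} have minimisers however long their edges are. If $s<0$, as in $\Tcal_p$, it lowers the energy by closing.

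We have not classified all the topologies which have minimisers. Theorem~\ref{thm:A} requires two components of the field to have fixed signs, and its proof uses the one-constant form of the energy. Theorem~\ref{thm:B} answers the question raised in \cite{source} only for the classes $\Tcal_p$. Its restriction on the aspect ratios is used only to obtain \eqref{eq:density}, so in any prism a minimiser in $\Tcal_p$ would need density at least $(4p+5)\pi$ at every vertex. We expect that no nonconformal class has a minimiser, but a proof would have to handle several interacting tubes on a face. The transition observed numerically for conformal classes in \cite{convex} also remains open.

\appendix
\section{Pointwise estimates near a vertical edge}\label{sec:app}

We prove Lemma~\ref{lem:point}.

\medskip
\noindent\emph{Gradient bound.} We use a stability argument of the kind found in \cite{su2}. A ball of radius $\rho/4$ about a point at distance $\rho$ from the edge meets at most one face. After reflection, one of $u_x,u_y$ is a positive solution of \eqref{eq:EL} on this ball. With $q=|\nabla u|$, it follows that
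\[
\int q^2\phi^2\le\int|\nabla\phi|^2
\]
for all $\phi$ supported in the ball. The Bochner formula gives $\frac12\Delta q^2\ge|\nabla q|^2-\frac12q^4$. Multiply this by $\phi^2$, and apply the preceding inequality to $q\phi$, to obtain
\[
\int q^4\phi^2\le2\int q^2|\nabla\phi|^2 .
\]
Thus $\int q^4\lesssim1/\rho$ on a smaller ball. By H\"older's inequality, \eqref{eq:epsreg} applies on balls whose radius is a fixed small multiple of $\rho$. Hence $|\nabla u|\lesssim1/\rho$, and blow-ups inherit this bound.

\medskip
\noindent\emph{Consequences.} The components $v_x$ and $v_y$ are now nonnegative solutions of a linear equation with potential $O(\rho^{-2})$. The interior and boundary Harnack inequalities give
\[
v_x\simeq a\cos\vartheta,\qquad v_y\simeq b\sin\vartheta,
\]
where $a(\rho,z)$ and $b(\rho,z)$ are their values on their Neumann faces. Each of $a$ and $b$ varies by a bounded factor over distances up to $\rho/2$.

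So $N\simeq a+b$ and $\sin\alpha\lesssim N$. Linear estimates give $\rho|\nabla v_x|+\rho|\nabla v_y|\lesssim N$. If $N$ is small this controls $\nabla v_z$, and otherwise the gradient bound does. Next,
\[
\frac{\sin^3\alpha}{\cos\gamma}=\frac{(v_x^2+v_y^2)^2}{v_x\cos\vartheta+v_y\sin\vartheta}\le\frac{2v_x^3}{\cos\vartheta}+\frac{2v_y^3}{\sin\vartheta}\lesssim N^3 .
\]

We have $\sin\alpha\cos\gamma\le H\le2\alpha$, so $N\le\Hb\le2\max_\theta\alpha$. If $\max_\theta\alpha\le\pi/2$, then $\max_\theta\alpha\lesssim N$. Otherwise either $\alpha>\pi/2$ on the whole arc, and $\Hb\ge\pi/2$, or $\sin\alpha=1$ somewhere on it, and $N\gtrsim1$. This proves \eqref{eq:p1}.

Finally, $v_x$ falls from $a$ to at most $a/2$ on a fixed interval $[0,\vartheta_0]$ with $\vartheta_0<\pi/2$. On this interval $\sin\alpha\cos\gamma\ge v_x\cos\vartheta\gtrsim a$. So the left side of \eqref{eq:p2} is $\gtrsim a^3/\rho^2$. The same argument gives $b^3/\rho^2$, and \eqref{eq:p2} follows.

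\end{document}
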